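\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\nome}{\mathsf q}
\newcommand{\ts}{\mathsf t}
\newcommand{\ord}[1]{{\langle #1\rangle}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact radius of convergence and dominant singularities\\
of the near-edge amplitude expansion in finite FPUT chains}
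\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine where the amplitude expansion of the lowest optical mode of a clamped diatomic
Fermi--Pasta--Ulam--Tsingou (FPUT) chain stops converging. Song and Xu bounded its radius of
convergence from below. For a chain of $2n$ masses with stiffnesses $k_1<k_2$, we prove that the
radius in the squared amplitude is asymptotic to $\pi^2k_1k_2/(6(k_2-k_1)n)$, and to one quarter
of this when one boundary spring is tuned to the band edge. The main step is to prove divergence
beyond this value. For the tuned spring, and for an explicit range of untuned chains, we also find
all singularities on the circle of convergence and the second term of the radius. They are
square-root branch points, either a real fold or a complex conjugate pair. For the tuned spring
the relative correction is $\frac38(7\pi/2n)^{2/3}$, whatever the stiffnesses. The radius is set
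by saturation of the modal amplitude of a localized state, and not by the crossing of the band edge.
\end{abstract}

\section{Introduction}\label{sec:intro}

Localized vibrations of nonlinear lattices can be constructed from the anti-continuum limit
\cite{MacKayAubry} or, at small amplitude, by spatial dynamics and envelope approximations
\cite{JamesNoble,BPP}. They have also long been associated with bifurcations of band-edge plane
waves \cite{Flach}. In a finite clamped chain the passage from an extended to a localized state can
be studied directly. One takes the linear mode closest to a band edge and expands the periodic orbit
through it in powers of the amplitude $\eps$. The question is how far this expansion reaches and
what stops it.

Song and Xu developed this approach for a diatomic chain of length $2n$, first with on-site
nonlinearity \cite{SongXuOnsite} and then with FPUT nonlinearity \cite{SongXu}. In the FPUT case they
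obtain convergence for $\eps^2<1/(fn)$, with $f=640(k_2-k_1)/(k_1k_2)$. They describe the radius as
having exactly this order, and identify it to leading order with the amplitude at which the frequency
meets the band edge. Their estimates are majorant bounds, which cannot show that a series diverges.
The same is true of the convergence theorem of Sacchetti \cite{Sacchetti} for the nonlinear
Schr\"odinger (NLS) equation. Lindstedt series of FPUT modes have been computed to high order
numerically \cite{CE}, but we know of no proven upper bound for the radius in the present problem.

This paper gives matching upper and lower bounds, with the exact constant, for all stiffnesses and in
both boundary regimes of \cite{SongXu}. The constant exceeds $1/f$ by a factor of about $1053$ in the
first regime and $263$ in the second. We then go one order further and locate the singularities
responsible for the divergence.

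The mechanism is as follows. In the continuum limit the envelope is a Jacobi elliptic function, and
the normalized squared amplitude is the Koebe function $z=4\nome/(1+\nome)^2$ of the nome $\nome$.
This gives convergence for $|z|<1$. As $z\to1$ the envelope becomes a soliton, whose modal amplitude
does not depend on its width. The continuum limit therefore cannot decide what happens at $z=1$, and
holomorphic functions may well converge on one disc while extending to a larger one. To prove
divergence we compute the lattice corrections to the amplitude of the soliton. With unequal boundary
springs there is a further difficulty. The position of the soliton is fixed by a competition between
two exponentially small forces, that of the walls and the Peierls--Nabarro force of the lattice, and
we have no lower bound for the second. We avoid the need for one by a dichotomy and the maximum
principle on analytic curves.

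Several tools are borrowed. The elimination of higher harmonics follows \cite{BPP}, and the reduction
to the position of a soliton goes back to \cite{FloerWeinstein}. Exponential smallness of the
Peierls--Nabarro barrier is proved for the discrete NLS equation in \cite{JW}; we obtain it from
periodicity and analyticity in a strip, as is done for separatrix splitting \cite{FontichSimo}.
Perturbation series have been compared with exact elliptic solutions in \cite{Aoki,Sacchetti}.

Section~\ref{sec:prelim} introduces the model and an exact envelope equation.
Section~\ref{sec:main} states the main results and the two reductions on which they rest.
Sections~\ref{sec:middle} and~\ref{sec:edge} treat the middle-localized and the edge-localized
family, and Section~\ref{sec:conclusion} concludes. The appendices contain the technical proofs.

\section{The model and preliminaries}\label{sec:prelim}

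\subsection{The finite FPUT-type diatomic chain}
Unit masses with displacements $q_1,\dots,q_{2n}$ lie between walls $q_0=q_{2n+1}=0$ and obey
\begin{equation}\label{eq:model}
\ddot q_j=f_j-f_{j-1},\qquad f_j=\mathsf k_jr_j-r_j^3,\qquad r_j=q_{j+1}-q_j .
\end{equation}
Here $\mathsf k_0=k_{3,1}$ and $\mathsf k_{2n}=k_{3,2}$. Otherwise $\mathsf k_j=k_1$ for odd $j$ and
$\mathsf k_j=k_2$ for even $j$. We fix $0<k_1<k_2$ and $0<k_{3,1}<2k_2$, and consider
\[
\textbf{(R1)}\quad k_{3,2}\in(0,2k_2)\text{ fixed};\qquad\qquad
\textbf{(R2)}\quad k_{3,2}=2k_2+O(n^{-2}).
\]
These are the regimes of \cite{SongXu}, with a wider window in (R2).

Let $\omega^{(1)}$ be the lowest linear frequency above the optical edge $\sqrt{2k_2}$, and $u$ its
eigenvector. Put $\tau=\omega t$ and $Q(\tau)=q(t)$. The Lyapunov family through $u$ has the expansion
\cite[Section~3]{SongXu}
\begin{equation}\label{eq:series}
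\omega=\sum_{m\ge0}\eps^{2m}\omega^{\ord{2m}},\qquad
Q=\sum_{m\ge0}\eps^{2m+1}Q^{\ord{2m}},\qquad (Q^{[1]},u)=2\eps|u| .
\end{equation}
The orbit is a series in $\cos j\tau$ with $j$ odd, and $Q^{[j]}$ denotes the coefficient of
$\cos j\tau$. We write $\varrho_n$ for the \emph{radius of convergence in $\eps^2$}, the supremum of
those $\rho$ for which both series converge when $|\eps|^2<\rho$. We work in the space $\mathcal A$ of
odd-harmonic cosine series with absolutely summable complex coefficients. For solutions of
\eqref{eq:model}, holomorphy in $\mathcal A$ and in $H^2_{\rm per}$ are equivalent.

The results are expressed through the constants
\begin{equation}\label{eq:const}
\Lambda=\frac{\pi^2k_1k_2}{6(k_2-k_1)},\quad d=\frac{k_1}{2(k_2-k_1)},\quad
b=\frac{24d^2-23d-4}{48},\quad \ell_i=\frac{d\,k_{3,i}}{k_{3,i}-2k_2}.
\end{equation}
Rescaling $q$ and $t$ divides all stiffnesses and $\eps^2$ by $k_2$, so in the proofs we take
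$k_2=1$. Constants in $\lesssim$ and $O(\cdot)$ never depend on $n$.

\subsection{Force variables and the envelope equation}
Put $\Omega=\omega^2$ and $A=-\Omega\,\partial_\tau^2$. Let $W_k(f)=f/k+f^3/k^4+3f^5/k^7+\cdots$ be the
local inverse of $r\mapsto kr-r^3$. With $f_{2m}=(-1)^mX_m$ and $f_{2m+1}=(-1)^mY_m$,
equation \eqref{eq:model} becomes
\begin{equation}\label{eq:XY}
\begin{aligned}
AW_{k_1}(Y_m)&=2Y_m+X_{m+1}-X_m\quad(0\le m<n),& AW_{k_{3,1}}(X_0)&=X_0-Y_0,\\
AW_1(X_m)&=2X_m+Y_{m-1}-Y_m\quad(0<m<n),& AW_{k_{3,2}}(X_n)&=X_n+Y_{n-1}.
\end{aligned}
\end{equation}
The orbit is recovered from $Q_j=A^{-1}(f_{j-1}-f_j)$.

In (R1) we set $N=n$. In (R2) we set $N=2n$ and reflect the chain by $X_{N-m}=X_m$,
$Y_{N-1-m}=-Y_m$. This gives the even solutions of a chain of $N$ cells, with the spring $k_{3,1}$ at
both ends and with $W_1$ replaced by $2W_{k_{3,2}}$ at the centre $m=n$.

For complex $\Omega$ near $2$ define $D$, $\kappa$, $\beta_i$ and the envelope $\phi$ by
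\[
D=\frac{k_1}{\Omega-2k_1},\qquad 2\cosh\kappa-2=\frac{2-\Omega}{D},\qquad
\beta_i=\frac{1-\Omega/k_{3,i}}{D},\qquad X^{[1]}_m=\Big(\frac{8D}{3\Omega}\Big)^{1/2}\phi_m .
\]
In (R2) we replace $\beta_2$ by $\beta_1$. At $\Omega=2$ we have $D=d$, and $\beta_i=1/\ell_i\neq0$
for each untuned spring. Let
\[
\begin{gathered}
(\cL\phi)_m=2\phi_m\cosh\kappa-\phi_{m+1}-\phi_{m-1}\quad(0<m<N),\\
(\cL\phi)_0=(1+\beta_1)\phi_0-\phi_1,\qquad(\cL\phi)_N=(1+\beta_2)\phi_N-\phi_{N-1}.
\end{gathered}
\]
A subscript $\infty$ refers to the homogeneous chain on $\Z$. A positive sequence $w$ is called
\emph{slow} if $w_{m\pm1}\le1.1\,w_m$.

\begin{lemma}[Envelope equation]\label{lem:env}
For $\Omega$ near $2$, the solutions of \eqref{eq:XY} that are small at every site correspond
holomorphically to the small solutions of
\begin{equation}\label{eq:env}
\cL\phi=2\phi^3+\cR(\phi),
\end{equation}
where $\cR$ is odd and holomorphic. The smallness required is independent of $n$, and the reduction
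preserves reality and the symmetries of the chain. Let $w\lesssim1$ and $\tilde w$ be slow, let
$\sigma$ be small, and suppose
\[
|\phi_m|\le\sigma w_m,\qquad|\phi_{m+1}-\phi_m|\le\sigma^2w_m,\qquad|y_m|\le\tilde w_m .
\]
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item At bulk sites, $|\cR_m(\phi)|\lesssim\sigma^5w_m^3$ and
$|\cR_m'(\phi)y|\lesssim\sigma^4w_m^2\tilde w_m$. At $m=0,N$ these bounds hold with $\sigma^3$ and
$\sigma^2$. At the centre in \textup{(R2)}, the bulk bounds hold after subtracting
$(-\frac74+O(n^{-2}))\phi_n^3+O(n^{-2})\phi_n$ from $\cR_n$.
\item In \textup{(R1)}, if the hypotheses hold on $\Z$, then
$|\cR_m(\phi)-\cR_{\infty,m}(\phi)|\lesssim\sigma^3(2^{-m}w_0^3+2^{m-N}w_N^3)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:env}.

\subsection{Linear spectral facts and the normalized amplitude}
An optical mode has $\kappa=i\theta$ and forces $X_m=U_m:=\sin(\theta m+\alpha)$,
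$Y_m=D(U_{m+1}-U_m)$. The left boundary condition gives
$\tan\alpha=\sin\theta/(1+\beta_1-\cos\theta)$, so $\alpha=\ell_1\theta+O(\theta^3)$. In (R1) the right
end contributes the phase $\ell_2\theta+O(\theta^3)$, and the lowest mode has
$\pi/\theta=n+\ell_1+\ell_2+O(n^{-2})$. In (R2) the right boundary condition reads
$\sin\theta\cot(\theta n+\alpha)=O(n^{-2})$. Hence $\theta n+\alpha=\pi/2+O(1/n)$, and after
reflection $U_m=\cos(\theta(m-n))+O(1/n)$. In both regimes $\theta=\pi/N+O(N^{-2})$.

Normalize $u$ by these forces, and call them $f^u_j$. Summation by parts gives
\[
(\omega^{(1)})^2|u|^2=\sum_j\frac{(f_j^u)^2}{\mathsf k_j},\qquad
\Omega\,(Q^{[1]},u)=\sum_j\frac{f_j^{[1]}f^u_j}{\mathsf k_j}.
\]
By the first identity, $|u|^2=\frac{\pi}{4\theta}(1+O(n^{-2}))$ in (R1) and
$|u|^2=\frac n4(1+O(n^{-1}))$ in (R2). Put
\[
\eps_*=\frac{\pi n\sqrt{4d/3}}{4N|u|},\qquad a=\eps/\eps_*,\qquad z=a^2 .
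\]
Then
\begin{equation}\label{eq:epsstar}
\eps_*^2=\frac{\Lambda\,(1+O(n^{-2}))}{n+\ell_1+\ell_2}\quad\text{(R1)},\qquad
\eps_*^2=\frac{\Lambda}{4n}\big(1+O(n^{-1})\big)\quad\text{(R2)}.
\end{equation}
The second identity expresses $a$ as an odd holomorphic function of $\phi$. The forces $f_j^u$ are
$O(1/N)$ on the untuned end springs and on the $k_1$ springs. So, under the hypotheses of
Lemma~\ref{lem:env} and if $\sigma\sum w_m\lesssim1$,
\begin{equation}\label{eq:amp}
a=\frac M\pi\sum_{m=0}^N\phi_mU_m+O(\sigma/N),\qquad M=(D/d)^{1/2}(2/\Omega)^{3/2}.
\end{equation}

\section{Main results and the Lyapunov--Schmidt reductions}\label{sec:main}

\begin{theorem}[Exact radius of convergence]\label{thm:radius}
For all $0<k_1<k_2$ and all boundary springs as above,
\[
\lim_{n\to\infty}n\varrho_n=\Lambda\quad\text{in \textup{(R1)}},\qquad
\lim_{n\to\infty}n\varrho_n=\Lambda/4\quad\text{in \textup{(R2)}}.
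\]
\end{theorem}

\begin{theorem}[Dominant singularities]\label{thm:sing}
In each case below and for large $n$, the only singularities of $(\omega,Q/\eps)$ on the circle
$|\eps^2|=\varrho_n$ are square-root branch points, located as follows.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item In \textup{(R1)}, suppose that $|b|>\frac18$, or that $k_{3,1}=k_{3,2}$ and $b\ne0$. Then
\[
\eps^2=\frac\Lambda n\Big(1-\frac{\ell_1+\ell_2+\pi^2\sqrt{-2b}+o(1)}{n}\Big).
\]
If $b<0$ there is one real branch point, given by the positive square root. If $b>0$ there is a
conjugate pair, given by the two imaginary roots.
\item In \textup{(R2)}, for all stiffnesses, there is a conjugate pair
\[
\eps^2=\frac\Lambda{4n}\Big(1+\frac34e^{\pm i\pi/3}\Big(\frac{7\pi}{2n}\Big)^{2/3}+o(n^{-2/3})\Big).
\]
In particular $\varrho_n=\frac{\Lambda}{4n}\big(1+\frac38(\frac{7\pi}{2n})^{2/3}+o(n^{-2/3})\big)$.
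\end{enumerate}
\end{theorem}

\begin{remark}
The sign of $b$ changes from negative to positive at
$k_1/k_2=(23+\sqrt{913})/(47+\sqrt{913})\approx0.689$. The condition $|b|>\frac18$ holds for
$0.163\le k_1/k_2\le0.632$ and for $k_1/k_2\ge0.72$. It covers the value $1/2.3$ used in the examples
of \cite{SongXu}.
\end{remark}

We use two descriptions of the branch. The first is valid away from the half-line $z\ge1$. The map
$\nome\mapsto z=4\nome/(1+\nome)^2$ takes the unit disc conformally onto $\C\setminus[1,\infty)$. With
the Jacobi theta constants $\vartheta_j(\nome)$, define
\begin{equation}\label{eq:psi}
\lambda(z)=\pi^2(\vartheta_2^4-\vartheta_4^4),\qquad
\psi(x;z)=2\pi\sum_{j\ge0}\frac{\nome^j(1+\nome)}{1+\nome^{2j+1}}\cos\big((2j+1)\pi(x-\tfrac12)\big).
\end{equation}

\begin{proposition}[Elliptic regime]\label{prop:ell}
Let $\mathcal K\subset\C\setminus[1,\infty)$ be compact and star-shaped about $0$. For large $n$,
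$\omega$ and $Q/\eps$ extend holomorphically in $z$ to a neighbourhood of $\mathcal K$. Uniformly on
$\mathcal K$ and in $m$,
\[
N^2(2-\Omega)/D\to\lambda(z),\qquad N\phi_m/a-\psi(m/N;z)\to0 .
\]
\end{proposition}

The proof is in Appendix~\ref{app:ell}. It gives $\liminf\varrho_n/\eps_*^2\ge1$, which is the lower
bound in Theorem~\ref{thm:radius}.

The second description is valid near a soliton with complex decay rate $\kappa$ and complex centre
$\xi$. Fix a small $\delta>0$ and consider the domain
\begin{equation}\label{eq:dom}
0<|\kappa|<\kappa_0,\qquad|\arg\kappa|<\tfrac{2\pi}5,\qquad
|\im\xi|<(\tfrac\pi2-\delta)\re\tfrac1\kappa .
\end{equation}
For the finite chain we also require $N|\kappa|>R$ and $N/8<\re\xi<7N/8$, and in (R2) we take
$\xi=N/2$. In estimates on this domain, $o(1)$ denotes a quantity that tends to zero uniformly as
$|\kappa|+|N\kappa|^{-1}\to0$. Put $S=\sech$ and
\[
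\begin{gathered}
x_m=\kappa(m-\xi),\qquad w_m=e^{-\re\kappa\,|m-\re\xi|},\qquad
\ts=|e^{-\kappa\xi}|+|e^{-\kappa(N-\xi)}|,\\
\|h\|_p=|\kappa|\sum_{m\in\Z}|h_m|w_m^{-p}\qquad(p=0,2).
\end{gathered}
\]
Functions of $S$ are evaluated at $x_m$, and sequences on $[0,N]$ are extended by zero. With
$\cG=\kappa^2\cL^{-1}$ and $\phi=\kappa\cG h$, equation \eqref{eq:env} reads $h=T(h)$, where
\[
T(h)=2(\cG h)^3+\kappa^{-3}\cR(\kappa\cG h).
\]
We factor out translations by solving, for $h$ and a scalar $F$,
\begin{equation}\label{eq:LS}
h=T(h)+F\,S^2S',\qquad\kappa\sum_mh_mS'(x_m)=0 .
\end{equation}

\begin{proposition}[Soliton regime]\label{prop:sol}
Let $\kappa_0$ be small and $R$ large.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item Problem \eqref{eq:LS} has a unique solution $(h_n,F_n)$ in a $\|\cdot\|_0$-ball of fixed radius
about $(2S^3,0)$. It is holomorphic in $(\kappa,\xi)$, and $\|h_n-2S^3\|_2+|F_n|=o(1)$. The same holds
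for the solution $(h_\infty,F_\infty)$ on $\Z$.
\item In \textup{(R1)}, let $\xi\in[N/4,3N/4]$. Every solution of $h=T(h)$ with $\|h-2S^3\|_0$ small
equals $h_n(\kappa,\xi')$, where $F_n(\kappa,\xi')=0$ and
$|\kappa(\xi'-\xi)|\lesssim\|h-2S^3\|_0+o(1)$. The point $\xi'$ depends holomorphically on
$(h,\kappa)$ and is real for real data.
\item If the chain is reflection symmetric, then $h_n(\kappa,N/2)$ is even and $F_n(\kappa,N/2)=0$.
\item $F_\infty$ is $1$-periodic in $\xi$, and
$|F_\infty|\lesssim\exp\big(2\pi|\im\xi|-2\pi(\frac\pi2-\delta)\re\frac1\kappa\big)$.
\item In \textup{(R1)}, $\|\cG h_n-\cG_\infty h_\infty\|_0\lesssim\ts$ and
\begin{equation}\label{eq:force}
F_n=F_\infty+30\big(e^{-2\kappa\xi}-e^{-2\kappa(N-\xi)}\big)+o(\ts^2).
\end{equation}
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:sol}. The zeros of $F_n$ are exact periodic orbits. In
\eqref{eq:force}, $F_\infty$ is the Peierls--Nabarro force and the next term is the force of the walls.
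We write $a_n(\kappa,\xi)$ for the amplitude \eqref{eq:amp} of $\phi=\kappa\cG h_n$, and $z_n=a_n^2$.

The two descriptions overlap. For $0<z<1$, in terms of the elliptic modulus $\mu$ and the quarter
period $K$ \cite[\S\S22.2, 22.11]{DLMF},
\begin{equation}\label{eq:cn}
\sqrt z\,\psi=2K\mu\cn\big(2K(x-\tfrac12),\mu\big),\qquad\lambda=4K^2(2\mu^2-1).
\end{equation}
As $z\uparrow1$ we have $\mu\to1$, $K\to\infty$ and $\cn\to\sech$, with $0\le\cn\le\sech$ on $[-K,K]$.
Fix $z$ close to $1$ and let $n$ be large. The solution of Proposition~\ref{prop:ell} then has
$N\kappa\to\sqrt\lambda>R$, and $\|h-2S^3\|_0$ is as small as we wish for $\xi=N/2$. So it belongs to
the family of Proposition~\ref{prop:sol}, with $|\kappa(\xi-N/2)|$ as small as we wish. In a symmetric
chain it is even by uniqueness, and $\xi=N/2$. We call these the \emph{matched solutions}.

The next lemma turns an expansion of $z_n$ into a statement about singularities.

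\begin{lemma}[Transfer of singularities]\label{lem:transfer}
Let $g$, $s_*$ and $s_0$ be one of
\[
\begin{array}{lll}
g(s)=-s^2-s^{-2},& s_*=1,& s_0>1;\\
g(s)=s^2-s^{-2},& s_*=e^{\pm i\pi/4},& s_0>1;\\
g(s)=s-\frac12s^{-2},\quad& s_*=e^{\pm i\pi/3},\quad& s_0=2.
\end{array}
\]
Let $\kappa_n\to0$ and $\varsigma_n\asymp(N\kappa_n)^{-2}\to0$ be positive. Suppose that a holomorphic
family of orbits, parametrized by $\kappa=\kappa_ns$ with $|\arg s|<2\pi/5$, $|s|<s_0$ and
$N|\kappa|>R$, contains the matched solutions and satisfies
\[
z_n=1+\varsigma_n\big(g(s)+o(|s|^{-2})\big).
\]
Then for large $n$ the only singularities on the circle of convergence are square-root branch points
at $z=1+\varsigma_n(g(s_*)+o(1))$, one for each $s_*$.
\end{lemma}

\begin{proof}
Put $\zeta=(z-1)/\varsigma_n$, $\zeta_*=g(s_*)$ and $c_*=\re\zeta_*$. We claim that $g$ maps a domain
$\mathcal U$ conformally onto the half-plane $\re\zeta<c_*$, with $s\to0$ as $\zeta\to\infty$. In the
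first two cases $g$ is a Joukowski map of $s^2$, and $\mathcal U\subset\{|s|<1,\ |\arg s|<\pi/4\}$.
In the third case take $\mathcal U=\{|\arg s|<\pi/3,\ \re g<3/4\}$. It lies in $|s|<1.9$, and on the
two rays $\re g=|s|/2+1/(4|s|^2)\ge3/4$. So $g$ is proper on $\mathcal U$, and letting
$\zeta\to-\infty$ shows that it has degree one. In all cases the only critical points in
$\overline{\mathcal U}$ are the $s_*$, and they are simple.

Fix a small $r>0$. For some $\delta_1>0$ the inverse $s(\zeta)$ extends to
$\{\re\zeta<c_*+\delta_1,\ |\zeta-\zeta_*|>r\}$, and there $|g'(s)|\asymp|s|^{-3}$. Apply Rouch\'e's
theorem on circles about $s(\zeta)$ whose radius is a small multiple of $|s(\zeta)|$. For a small fixed
$\eta$ and large $n$, this gives a holomorphic inverse $\kappa(z)$ of $z_n$ on the part of this set
where $|z-1|<\eta$. For real $z\in(1-\eta,1-\eta/2)$ it gives the matched solutions, because these
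solve $z_n=z$ with $s>0$ and so lie inside the same circles.

By Hurwitz's theorem, near each $s_*$ the function $z_n$ is a double cover of
$|\zeta-\zeta_*|<2r$, branched at a single value $z_*=1+\varsigma_n(\zeta_*+o(1))$. By reality these
values are real or conjugate.

The disc $|z|\le|z_*|$ lies in $\re\zeta\le c_*+o(1)$. Proposition~\ref{prop:ell} covers its part
with $|z-1|\ge\eta/2$, and the inverses just constructed cover the rest. The overlaps are connected,
so the pieces fit together. The branch is therefore holomorphic in the open disc and at every boundary
point other than the $z_*$. At $z_*$ the function $\kappa$, and hence $\omega$, has a square-root
branch point.
\end{proof}

\section{The middle-localized family (regime R1)}\label{sec:middle}

\subsection{The amplitude of a lattice soliton}
Define
\[
\cZ(\kappa,\xi)=\frac{M\kappa}{\pi}\sum_{m\in\Z}(\cG_\infty h_\infty)_m .
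\]
This function is independent of $n$, holomorphic, $1$-periodic in $\xi$, and real for real arguments.

\begin{lemma}[Lattice correction]\label{lem:b}
Uniformly on \eqref{eq:dom}, $\cG_\infty h_\infty=S+O(|\kappa|^2w)$ and
\[
\cZ=1+b\kappa^2+b_2\kappa^4+O(|\kappa|^6).
\]
The real constants $b$ and $b_2$ do not vanish simultaneously.
\end{lemma}

This is proved in Appendix~\ref{app:b}.

\begin{lemma}[Amplitude in the finite chain]\label{lem:amp}
With $\gamma=\theta\xi+\alpha$,
\begin{equation}\label{eq:an}
a_n=\sin\gamma\,\Big(\cZ+\sech\frac{\pi\theta}{2\kappa}-1\Big)+O\big(|\kappa|/N+\ts\big).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:sol}(v), we may replace $\cG h_n$ in \eqref{eq:amp} by
$v=\cG_\infty h_\infty$ and sum over $\Z$, at the cost $O(\ts)$. Write
$U_m=\sin(\gamma+\theta x_m/\kappa)$ as $\sin\gamma+(U_m-\sin\gamma)$. The first part contributes
$\cZ\sin\gamma$. The second is $O((1+|x_m|)/|N\kappa|)$. In its contribution we replace $Mv$ by $S$ and
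the sum by an integral, and each step has a relative error $O(|\kappa|^2)$ with respect to this bound.
The total error is $O(|\kappa|/N)$. Finally
$\int S(x)\cos(\nu x)\,dx=\pi\sech(\pi\nu/2)$.
\end{proof}

\subsection{The central branch and its singularities}

\begin{lemma}[Central branch]\label{lem:central}
Suppose that \textup{(a)} $k_{3,1}=k_{3,2}$, or \textup{(b)} $\kappa$ is restricted to
$N|\kappa|^2\le\pi^2-\delta'$ for a fixed $\delta'>0$, or \textup{(c)} $F_\infty\equiv0$. For suitable
$\delta,\kappa_0,R$, the function $F_n$ has a holomorphic zero $\xi_n(\kappa)$ with
$\kappa(\xi_n-N/2)=o(1)$. The corresponding orbits include the matched solutions, and along them
\begin{equation}\label{eq:zR1}
z_n=1+2b\kappa^2-\frac{\pi^4}{4N^2\kappa^2}+o\big(|\kappa|^2+|N\kappa|^{-2}\big).
\end{equation}
\end{lemma}

\begin{proof}
In case (a) take $\xi_n=N/2$. Otherwise put $y=\kappa(\xi-N/2)$ and let $|y|\le\delta$. Then
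$|\im\xi|\le4\delta\re\frac1\kappa$, so Proposition~\ref{prop:sol}(iv) gives
\[
|F_\infty|\lesssim e^{-(\pi^2-10\pi\delta)\re(1/\kappa)},\qquad\text{while}\qquad
|e^{-\kappa N}|=e^{-N|\kappa|^2\re(1/\kappa)} .
\]
Hence $F_\infty=o(|e^{-\kappa N}|)$ in case (b) if $10\pi\delta<\delta'$, and trivially in case (c).
By \eqref{eq:force},
\[
F_n=-60\,e^{-\kappa N}\big(\sinh2y+o(1)\big).
\]
By Rouch\'e's theorem there is exactly one zero in $|y|<\delta$. It is holomorphic in $\kappa$ and is
$o(1)$. By uniqueness it gives the matched solutions. Now $\gamma=\pi/2+o(|N\kappa|^{-1})$, and
\eqref{eq:zR1} follows from Lemmas~\ref{lem:b} and~\ref{lem:amp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}(i)]
Take $\kappa_n^2=\pi^2/(\sqrt{8|b|}\,N)$ and $\varsigma_n=\pi^2\sqrt{2|b|}/(2N)$. Then \eqref{eq:zR1}
has the form required in Lemma~\ref{lem:transfer}, with $g(s)=\operatorname{sgn}(b)s^2-s^{-2}$. If
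$|b|>\frac18$, condition (b) holds on $|s|<s_0$ for some $s_0>1$ and $\delta'>0$. If the chain is
symmetric, condition (a) holds. The critical values of $g$ are $-2$ for $b<0$ and $\pm2i$ for $b>0$.
So $z_*=1-(\pi^2\sqrt{-2b}+o(1))/n$, and it remains to multiply by \eqref{eq:epsstar}.
\end{proof}

\subsection{Divergence for arbitrary springs}

\begin{proof}[Proof of Theorem~\ref{thm:radius} in \textup{(R1)}]
Only the upper bound remains. Suppose that, for some $\eta>0$ and infinitely many $n$, the series
converge for $|z|<1+2\eta$. Write $\hat\Omega_n(z)$ for the squared frequency that they define. By
\eqref{eq:an} we can choose $\kappa_0$ and $R$ so that $|z_n|<1+\eta$ on the whole domain of
Proposition~\ref{prop:sol}. Let $\kappa_1<\kappa_0$ be small and positive.

\emph{Step 1: a constraint.} Let $C_n$ be an irreducible analytic curve in $\{F_n=0\}$ that contains
an arc of the branch \eqref{eq:series}. By the identity theorem,
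$\hat\Omega_n(z_n(\kappa,\xi))=\Omega(\kappa)$ on all of $C_n$. By Proposition~\ref{prop:ell},
$\hat\Omega_n\to2$ uniformly on compact subsets of $\{|z|<1+2\eta\}\setminus[1,\infty)$. Since
$\Omega(\kappa)\ne2$ for small $\kappa\neq0$,
\begin{equation}\label{eq:constraint}
\im z_n\to0\ \text{ uniformly on any part of $C_n$ where $|\kappa|$ is bounded below.}
\end{equation}

\emph{Step 2: the case $F_\infty\equiv0$.} Let $C_n$ be the central branch of
Lemma~\ref{lem:central}(c). At $\kappa=\kappa_1e^{i\pi/8}$ we have $z_n-\cZ^2\to0$ by \eqref{eq:an},
while
\[
\im\cZ=b\kappa_1^2/\sqrt2+b_2\kappa_1^4+O(\kappa_1^6).
\]
By Lemma~\ref{lem:b} this is bounded away from zero, which contradicts \eqref{eq:constraint}. From now
on $F_\infty\not\equiv0$.

\emph{Step 3: the real branch reaches $\kappa=\kappa_1$.} For real $(\kappa,\xi)$ and large $R$ and
$n$, formula \eqref{eq:an} gives
\[
a_n\le1-R^{-2}\ \text{ if }N\kappa\le2R,\qquad a_n\le0.8\ \text{ if }|\xi-N/2|\ge N/4 .
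\]
Start from a matched solution with $a>1-R^{-2}$ and let the real variable $z$ increase. The two
inequalities keep the orbit in $N\kappa>2R$, $|\xi-N/2|<N/4$. By Proposition~\ref{prop:sol}(ii) it
stays in the soliton family, with $(\kappa,\xi)$ real and analytic in $z$, as long as
$\kappa\le\kappa_1$. The family has $z_n<1+\eta$, while $z$ runs up to $1+2\eta$. So $\kappa$ reaches
$\kappa_1$. By Lemma~\ref{lem:b}, while $\kappa$ passes through $[\kappa_1/2,\kappa_1]$, the values
of $\cZ$ cover an open interval $I$ independent of $n$.

\emph{Step 4: a non-exceptional level.} The set $V=\{F_\infty=0\}$ is an analytic curve, and only
finitely many of its irreducible components meet the compact set $[\kappa_1/2,\kappa_1]\times[0,1]$.
Choose $Z_0\in I$ so that $\cZ$ is not identically $Z_0$ on any of them. Let $p_n$ be a point of the
arc in Step~3 at which $\cZ=Z_0$. Shift $\xi$ by an integer depending on $n$, and pass to a
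subsequence, so that $p_n\to p\in[\kappa_1/2,\kappa_1]\times[0,1]$ and $\sin\gamma\to\nu>0$.

By \eqref{eq:force} and \eqref{eq:an}, $F_n\to F_\infty$ and $a_n\to\nu\cZ$ uniformly near $p$. Thus
$p\in V$, and $p$ is an isolated point of $V\cap\{\cZ=Z_0\}$. Choose a small ball
$B\subset\C^2$ about $p$ and $c>0$ such that $|\cZ-Z_0|\ge2c$ on $V\cap\partial B$.

\emph{Step 5: the maximum principle.} Let $C_n$ be the irreducible component of $\{F_n=0\}\cap B$ that
contains the branch near $p_n$. For large $n$ we have $|\cZ-Z_0|\ge c$ on
$\overline{C_n}\cap\partial B$. By \eqref{eq:constraint}, $\im\cZ\to0$ uniformly on $C_n$. Therefore
\[
\re(\cZ-Z_0)^2=|\cZ-Z_0|^2-2(\im\cZ)^2\ge c^2/2\quad\text{on }\overline{C_n}\cap\partial B .
\]
The holomorphic function $\exp(-(\cZ-Z_0)^2)$ equals $1$ at $p_n\in C_n$, but its modulus is at most
$e^{-c^2/2}$ on $\overline{C_n}\cap\partial B$. This contradicts the maximum principle on analytic
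sets \cite{Chirka}. Hence $\limsup\varrho_n/\eps_*^2\le1$.
\end{proof}

\section{The edge-localized family (regime R2)}\label{sec:edge}

The reflected chain is symmetric. By Proposition~\ref{prop:sol}(iii), $h_n(\kappa,N/2)$ is an exact
orbit for every admissible $\kappa$, and this family contains the matched solutions. The new feature is
the term $-\frac74\phi_n^3$ in Lemma~\ref{lem:env}: the tuned spring imitates half a bulk cell in its
linear part, but not in its cubic part. This defect is larger than the bulk lattice correction.

\begin{lemma}[Amplitude in regime R2]\label{lem:R2}
Along this family,
\begin{equation}\label{eq:zR2}
z_n=1+\frac{7\kappa}{2\pi}-\frac{\pi^4}{4N^2\kappa^2}+o\big(|\kappa|+|N\kappa|^{-2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde h=h_n-2S^3$. By \eqref{eq:res} and the linearization in Appendix~\ref{app:sol},
$\|\tilde h\|_2\lesssim|\kappa|+\ts$ and
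\[
\tilde h-6S^2\cG_\infty\tilde h=-\tfrac74\mathbf 1_{\{m=n\}}+o(|\kappa|)+O(\ts)\qquad\text{in }\|\cdot\|_0 .
\]
The linear defect $O(n^{-2})\phi_n$ has norm $O(|\kappa||N\kappa|^{-2})$ here and is part of the
error. Since $(1-\partial_x^2)(-2S^2)=6S^2(1-2S^2)$, we have
$\cG_\infty(6S^2(1-2S^2))=-2S^2+O(|\kappa|^2)$. Pair the equation with $1-2S^2$, which equals $-1$ at
$m=n$, and use the symmetry of $\cG_\infty$. This gives
\[
\kappa\sum\tilde h_m=\tfrac74\kappa+o(|\kappa|)+O(\ts).
\]
Now $\cG h_n=S+\cG_\infty\tilde h+O(|\kappa|^2+\ts)$ in $\|\cdot\|_0$, and
$\sum\cG_\infty\tilde h=(1+O(|\kappa|^2))\sum\tilde h$. Insert this in \eqref{eq:amp}, with
$U_m=\cos(\theta x_m/\kappa)+O(1/N)$. As in Lemma~\ref{lem:amp},
\[
a_n=\sech\frac{\pi\theta}{2\kappa}+\frac{7\kappa}{4\pi}+o(|\kappa|)+O(N^{-1}+\ts).
\]
Since $N^{-1}=o(|\kappa|)$ and $\ts=o(|N\kappa|^{-2})$, squaring proves \eqref{eq:zR2}.
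\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}(ii) and of Theorem~\ref{thm:radius} in \textup{(R2)}]
Take
\[
\kappa_n=\Big(\frac{\pi^5}{7N^2}\Big)^{1/3},\qquad
\varsigma_n=\frac{7\kappa_n}{2\pi}=\frac12\Big(\frac{7\pi}{2n}\Big)^{2/3}.
\]
Then \eqref{eq:zR2} has the form required in Lemma~\ref{lem:transfer}, with $g(s)=s-\frac12s^{-2}$ and
$g(s_*)=\frac32e^{\pm i\pi/3}$. Both statements follow on multiplying by \eqref{eq:epsstar}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The radius of convergence of the near-edge expansion is asymptotic to $\Lambda/n$ or $\Lambda/(4n)$.
This proves that the order found in \cite{SongXu} is sharp and supplies the constant. It also changes
the interpretation of the threshold. By \eqref{eq:cn}, the limiting branch meets the band edge at
$\nome=e^{-\pi}$, that is at $\eps^2\sim\sech^2(\pi/2)\varrho_n\approx0.159\varrho_n$, and the series
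is regular there. In the cases of Theorem~\ref{thm:sing} it fails on orbits that are already
localized, over about $n^{1/2}$ cells in (R1) and $n^{2/3}$ cells in (R2). At that scale the
finite-size and lattice corrections to the modal amplitude balance, and $\eps$ ceases to be a local
coordinate on the branch.

Theorem~\ref{thm:radius} has no exceptional parameters. The second term of the radius remains open in
(R1) when $b=0$, and when the boundary springs are unequal and $|b|\le\frac18$. In the latter case our
upper bound for the Peierls--Nabarro force no longer shows that the walls dominate at the critical
point.

\appendix

\section{The envelope equation}\label{app:env}

\begin{proof}[Proof of Lemma~\ref{lem:env}]
Products of an odd number of elements of $\mathcal A$ lie in $\mathcal A$, and the norm is
submultiplicative. Apply $A^{-1}$ to the equation for $Y_m$. Since $k_1<1$, the implicit function
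theorem gives $Y_m=G(X_{m+1}-X_m)$, where $G$ is odd and holomorphic, and
\[
G(v)=G_0v+O(\|v\|^3),\qquad G_0\cos j\tau=\frac{k_1}{j^2\Omega-2k_1}\cos j\tau .
\]
Let $\Pi$ be the projection onto the harmonics $j\ge3$. At bulk sites
\[
\Pi X_m=\Pi\big[X_m-W_1(X_m)+A^{-1}(2X_m+Y_{m-1}-Y_m)\big].
\]
At the ends and at the centre we write the equation in the same form, after dividing by the linear
coefficient of $W$. We have $\|A^{-1}\Pi\|\le\frac1{17}$, $\|G_0\Pi\|\le\frac1{15}$ and
$k_{3,i}\le2+o(1)$. So for small $X$ the Lipschitz constants of the right-hand side with respect to
$\Pi X_{m-1},\Pi X_m,\Pi X_{m+1}$ add up to at most $\frac16$. The map is therefore a contraction in
the supremum norm, and in every weighted supremum norm whose weight changes by a factor at most $2$
between neighbours.

This determines $\Pi X$ as an odd holomorphic function of $\phi$. The linear terms do not mix
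harmonics, so the source is cubic in $\phi$. The weights $w^3$ and $w^2\tilde w$ then show that
$\Pi X_m=O(\sigma^3w_m^3)$, and that its derivative in the direction $y$ is
$O(\sigma^2w_m^2\tilde w_m)$.

Write $\chi=X^{[1]}$, and let $\Delta$ be the second difference. The first harmonic of the bulk
equation is
\[
-D\Delta\chi_m+(2-\Omega)\chi_m=\tfrac34\Omega\chi_m^3+O(\sigma^5w_m^3).
\]
Here the nonlinear part of $G$ contributes only $O(\sigma^6w_m^3)$, with derivative
$O(\sigma^4w_m^2\tilde w_m)$, because $X_{m+1}-X_m=O(\sigma^2w_m)$. Dividing by $D$ and rescaling gives
\eqref{eq:env} and the bulk bounds. At the ends the linear part is $\cL$ and the remainder is cubic. At
the centre, $2W_2(X)=X+X^3/8+\cdots$ replaces $2\phi^3$ by $\frac14\phi^3$, and the detuning changes
the coefficients by $O(n^{-2})$. This proves (i).

The difference between $\Pi X$ for the finite and the infinite chain obeys the same contraction
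estimate, with sources $O(\sigma^3w_0^3)$ and $O(\sigma^3w_N^3)$ at the ends. The weight
$2^{-m}w_0^3+2^{m-N}w_N^3$ gives (ii).
\end{proof}

\section{The elliptic regime}\label{app:ell}

Here and in Appendix~\ref{app:sol} we use the contraction form of the implicit function theorem. Let
$\Phi$ be holomorphic and bounded on a ball about $x_0$, let $\Phi'(x_0)$ have a bounded inverse, and
let $\Phi(x_0)$ be small in terms of these bounds. Then $\Phi$ has a unique zero in a ball of fixed
radius about $x_0$, at distance $\lesssim\|\Phi(x_0)\|$. Sequences are identified with step functions,
and discrete operators are extended to $L^1$ by first averaging over cells.

\begin{proof}[Proof of Proposition~\ref{prop:ell}]
\emph{The limit problem.} By \eqref{eq:cn} and analytic continuation, the functions \eqref{eq:psi}
solve
\begin{equation}\label{eq:limit}
-\psi''+\lambda\psi=2z\psi^3,\qquad\psi(0)=\psi(1)=0,\qquad\int_0^1\psi\sin\pi x\,dx=\pi
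\end{equation}
for all $|\nome|<1$. We claim that the linearization in $(\psi,\lambda)$ at fixed $z$ is injective.
For $z=0$ this holds because $\pi^2$ is a simple Dirichlet eigenvalue. For $z\ne0$ put
$v=\sqrt z\,\psi$ and consider the pairs $(y,\lambda')$ with
\[
-y''+\lambda y-6v^2y+\lambda'v=0,\qquad y(0)=0 .
\]
They form a two-dimensional space, which contains
\[
(y_1,\lambda_1')=(\partial_\nome v,\partial_\nome\lambda),\qquad (y_2,\lambda_2')=(v+xv',2\lambda).
\]
We have $y_1(1)=0$ and $\int y_1\sin\pi x\,dx=\pi\,\partial_\nome\sqrt z\ne0$. We also have
$y_2(1)=v'(1)=-\pi^2\vartheta_2^2\vartheta_4^2\neq0$, since the theta constants have no zeros in
$0<|\nome|<1$. So the two pairs form a basis, and the conditions $y(1)=0$ and
$\int y\sin\pi x\,dx=0$ force $(y,\lambda')=0$.

Take $(h,\lambda)\in L^1(0,1)\times\C$ as the unknown, where $h=-\psi''$. The derivative of
\eqref{eq:limit} is then a compact perturbation of the identity. It is therefore invertible, uniformly
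for $z$ in compact sets.

\emph{The chain.} Put $\phi=a\Psi/N$ and $(2-\Omega)/D=\lambda/N^2$. Let $\cL^0$ be $\cL$ with
$2\cosh\kappa$ replaced by $2$, and put $h=N^2\cL^0\Psi$. Equation \eqref{eq:env} becomes
\[
h=-\lambda\Psi+2z\Psi^3+N^3a^{-1}\cR(a\Psi/N),
\]
with the term $\lambda\Psi$ omitted at the two ends. We add equation \eqref{eq:amp} divided by $a$. By
oddness, both equations are holomorphic in $z$. The symmetric kernel of $(\cL^0)^{-1}$ is
\[
\frac{(l+1/\beta_1)(N-m+1/\beta_2)}{N+1/\beta_1+1/\beta_2},\qquad l\le m .
\]
Divided by $N$, it converges uniformly to the Dirichlet Green function on $(0,1)$. It also gives
$|\Psi_m|+N|\Psi_{m+1}-\Psi_m|\lesssim\|h\|_{L^1}$.

By Lemma~\ref{lem:env}, with $\sigma=1/N$ and constant weights, the $\cR$ term is $O(1/N)$ in $L^1$.
For small $|a|$ this follows from the maximum principle in $z$. So the discrete system converges to
\eqref{eq:limit} uniformly on bounded sets, and by Cauchy's estimates so does its derivative. In (R2)
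we restrict to even functions.

The implicit function theorem gives a locally unique solution, holomorphic near $\mathcal K$ and
converging uniformly to \eqref{eq:psi}. At $z=0$ it is a linear mode with $\lambda\to-\pi^2$, hence
the mode $u$. Near $z=0$ it is therefore the family \eqref{eq:series}.
\end{proof}

\section{The soliton regime}\label{app:sol}

On the domain \eqref{eq:dom}, the line $\kappa(\R-\xi)$ crosses the imaginary axis between the poles
$\pm i\pi/2$ of $S$ and stays away from them. Hence $|S(x_m)|\lesssim w_m$, and integrals along this
line can be moved to $\R$. By Poisson summation, for the decaying functions $f$ built from $S$ below,
$\kappa\sum f(x_m)=\int_\R f+O(e^{-c/|\kappa|})$.

\subsection{Green functions and the reduction}
We have $\cG_\infty(m,l)=\frac{\kappa^2}{2\sinh\kappa}e^{-\kappa|m-l|}$. For the finite chain and
$l\le m$,
\begin{equation}\label{eq:green}
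\cG(m,l)=\cG_\infty(m,l)\,
\frac{(1-\rho_1e^{-2\kappa l})(1-\rho_2e^{-2\kappa(N-m)})}{1-\rho_1\rho_2e^{-2\kappa N}},\qquad
\rho_i=\frac{1+\beta_i-e^{\kappa}}{1+\beta_i-e^{-\kappa}}=1+O(\kappa).
\end{equation}
Put $\hat w_m=|\kappa|\sum_le^{-\re\kappa\,|m-l|}|h_l|$. This weight is slow, and
\[
\begin{gathered}
|(\cG h)_m|+|\kappa|^{-1}|(\cG h)_{m+1}-(\cG h)_m|\lesssim\hat w_m,\\
\sup_m\hat w_m+\|\hat w\|_0\lesssim\|h\|_0,\qquad\hat w_m\le\|h\|_2w_m .
\end{gathered}
\]
So Lemma~\ref{lem:env} applies with $\sigma=|\kappa|$. In both norms, $T$ is holomorphic and bounded
on bounded sets. Its $\cR$ part is $O(|\kappa|^2)$ in the bulk and $O(|\kappa|)$ at the exceptional
sites.

\begin{proof}[Proof of Proposition~\ref{prop:sol}(i)--(iv)]
The identity
\[
\cL_\infty S=\frac{2\cosh\kappa\,\sinh^2\kappa\;S^3}{1+S^2\sinh^2\kappa}
\]
gives $\cG_\infty(2S^3)=S+O(|\kappa|^2w)$. Together with \eqref{eq:green} and Lemma~\ref{lem:env},
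this yields in the norm $\|\cdot\|_2$
\begin{equation}\label{eq:res}
T(2S^3)-2S^3=
\begin{cases}
O(|\kappa|^2)&\text{on }\Z,\\
O(|\kappa|^2+\ts)&\text{in (R1)},\\
-\frac74\mathbf 1_{\{m=n\}}+o(|\kappa|)+O(\ts)&\text{in (R2)}.
\end{cases}
\end{equation}
The constraint in \eqref{eq:LS} is satisfied by $2S^3$ up to an exponentially small error.

Regard sequences as step functions of $|\kappa|(m-\re\xi)$. In both norms, $T'(2S^3)$ differs by
$o(1)$ in operator norm from $6S^2\cG_\infty$, and from the continuum operator $6S^2\cG_c$, where
$\cG_c=(1-\partial_x^2)^{-1}$ on the line $\kappa(\R-\xi)$. Indeed the rescaled kernels converge
uniformly while $x_m$ stays bounded, and the factor $S^2$ makes the remaining region negligible.

The operator $6S^2\cG_c$ is compact. Suppose that
\[
\tilde h-6S^2\cG_c\tilde h=F\,S^2S',\qquad\int\tilde hS'=0 .
\]
Since $\cG_c(6S^2S')=S'$ and $\int S^2S'^2=\frac4{15}$, pairing with $S'$ gives $F=0$. Then
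$\cG_c\tilde h$ is a bounded solution of $Hy=0$, where $H=-\partial_x^2+1-6S^2$. It is a multiple of
$S'$, because the second solution grows exponentially. The constraint now gives $\tilde h=0$. So the
linearization of \eqref{eq:LS} is invertible. The inverse is uniformly bounded, because the continuum
problem depends continuously on $(\arg\kappa,|\kappa|\im\xi)$, which ranges over a compact set. The
implicit function theorem in the two norms proves (i).

For (ii), solve $\kappa\sum h_mS'(\kappa(m-\xi'))=0$ for $\xi'$. The derivative with respect to
$\kappa\xi'$ is close to $-\int2S^3S''=\frac85$. Then $(h,0)$ solves \eqref{eq:LS} at $\xi'$, and
uniqueness applies.

A reflection changes the sign of $S'$, so uniqueness gives (iii). It also shows that $F_\infty$ is odd
and $1$-periodic in $\xi$. Thus $F_\infty$ has mean zero, and it is bounded and holomorphic in the
strip \eqref{eq:dom}. Shifting the contour in its Fourier coefficients proves (iv).
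\end{proof}

\subsection{The force of the walls}
\begin{proof}[Proof of Proposition~\ref{prop:sol}(v)]
Equation \eqref{eq:LS} gives $|h_\infty|\lesssim w^3$. Put $v=\cG_\infty h_\infty$, and
$E=\cG h_\infty-v$ on $[0,N]$. Expanding \eqref{eq:green},
\[
\cG(m,l)-\cG_\infty(m,l)=-\frac{\kappa^2}{2\sinh\kappa}
\Big[\rho_1e^{-\kappa(m+l)}+\rho_2e^{-\kappa(2N-m-l)}+O\big(|e^{-\kappa(2N-|m-l|)}|\big)\Big].
\]
The last term contributes $O(\ts^4/w_m)$ to $E_m$. The part of $h_\infty$ outside $[0,N]$ contributes
$O(\ts^3)$. Since $\|h_\infty-2S^3\|_2=o(1)$ and $\int e^{\pm x}S^3=2$,
\[
E_m=-2e^{-2\kappa\xi}e^{-x_m}-2e^{-2\kappa(N-\xi)}e^{x_m}+o(\ts^2/w_m).
\]
In particular $|E_m|\lesssim\min(w_m,\ts^2/w_m)$, so that $\sup|E|+\|E\|_0\lesssim\ts$.

We now compare $T(h_\infty)$ and $T_\infty(h_\infty)$ in $\|\cdot\|_0$. The terms of the cube that are
nonlinear in $E$ are $O(\ts^3)$. So are the sites outside $[0,N]$, and the difference in
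Lemma~\ref{lem:env}(ii). By Lemma~\ref{lem:env}(i) with $\tilde w\asymp\ts^2/w$, the change of $\cR$
caused by $E$ contributes $o(\ts^2)$. Hence
\[
T(h_\infty)-T_\infty(h_\infty)=-12S^2\big(e^{-2\kappa\xi}e^{-x}+e^{-2\kappa(N-\xi)}e^{x}\big)+o(\ts^2).
\]
This is the residual of $(h_\infty,F_\infty)$ in the finite problem. It follows that
$\tilde h=h_n-h_\infty$ and $\tilde F=F_n-F_\infty$ are $O(\ts^2)$, which proves the first claim.
Moreover
\[
\tilde h-6S^2\cG_\infty\tilde h-\tilde F\,S^2S'
=-12S^2\big(e^{-2\kappa\xi}e^{-x}+e^{-2\kappa(N-\xi)}e^{x}\big)+o(\ts^2).
\]
Pair with $S'$. The terms in $\tilde h$ give $o(\ts^2)$, and $\int S^2S'e^{\mp x}=\pm\frac23$.
Therefore
\[
\tfrac4{15}\tilde F=8\big(e^{-2\kappa\xi}-e^{-2\kappa(N-\xi)}\big)+o(\ts^2),
\]
which is \eqref{eq:force}.
\end{proof}

\section{The lattice correction}\label{app:b}

\begin{proof}[Proof of Lemma~\ref{lem:b}]
Let $\mathcal P$ be the ring of polynomials in $d$ with coefficients in $\Z[1/30]$. From
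\[
D=\frac{d}{1-(d+\frac12)(2-\Omega)},\qquad 2-\Omega=D(2\cosh\kappa-2),\qquad
\frac1{k_1}=\frac{d+\frac12}{d},
\]
the Taylor coefficients of $\Omega$, $D/d$, $D/k_1$ and $M$ through order $\kappa^4$ lie in
$\mathcal P$. In particular $M=1+(d+d^2/2)\kappa^2+O(\kappa^4)$.

\emph{The equation through order seven.} Let $\phi=\kappa v(x)$, with $v$ an odd polynomial in $S$.
The third harmonic of the bulk equation is
\[
-D_3\Delta X^{[3]}+(2-9\Omega)X^{[3]}=\tfrac94\Omega\chi^3+O(\kappa^5),\qquad
D_3=\frac{k_1}{9\Omega-2k_1}=\frac{d}{9+16d}+O(\kappa^2).
\]
Hence
\[
X^{[3]}=-\frac9{32}\chi^3+\frac{9d}{512(9+16d)}\Delta(\chi^3)+\cdots,
\]
where the other terms of order five are multiples of $\kappa^2\chi^3$ and $\chi^5$ with coefficients in
$\mathcal P$. The fifth harmonic is $O(\kappa^5)$ and affects the first only at order nine. The
contraction of Appendix~\ref{app:env} justifies these expansions, with error $O(|\kappa|^7w^3)$ in
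$\Pi X$. The first harmonic of $W_1(X)$ is
\[
\chi+\tfrac34\chi^3+\tfrac34\chi^2X^{[3]}+\tfrac{15}8\chi^5+\cdots
=\chi+\tfrac34\chi^3+\tfrac{213}{128}\chi^5+\cdots .
\]
After rescaling,
\[
\cR_\infty(\phi)=\frac{71d}{12}\phi^5+\frac{3d^2}{64(9+16d)}\phi^2\Delta(\phi^3)+\cR_7+O(|\kappa|^9w^3).
\]
Here $\cR_7$ is a combination of $\kappa^2\phi^5$, $\phi^7$ and $\kappa^7((v')^3)'$ with coefficients
in $\mathcal P$. The last of these comes from the cubic part of $G$.

\emph{An approximate solution.} Take $v=S+\kappa^2v_1+\kappa^4v_2$. We use
\[
\kappa^{-2}\cL_\infty v=\sum_{j\ge1}\frac{2\kappa^{2j-2}}{(2j)!}\big(v-v^{(2j)}\big),\qquad
HS^j=(1-j^2)S^j+(j-2)(j+3)S^{j+2}.
\]
Every $v-v^{(2j)}$ is divisible by $S^3$. The operator $H$ maps the span of $S,S^3,S^5$ onto the span
of $S^3,S^5,S^7$ by a triangular matrix with diagonal $-4,6,24$. Since $S''''=S-20S^3+24S^5$, the
first equation is
\[
Hv_1=-\tfrac53S^3+\big(2+\tfrac{71d}{12}\big)S^5,\qquad\text{so}\qquad
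v_1=-\big(\tfrac14+\tfrac{71d}{36}\big)S+\big(\tfrac13+\tfrac{71d}{72}\big)S^3 .
\]
The second is
\[
Hv_2=\frac{3d^2}{64(9+16d)}S^2(S^3)''+p_3S^3+p_5S^5+p_7S^7,\qquad p_j\in\mathcal P,
\]
and it is solved in the span of $S,S^3,S^5$. The sequence $h=\kappa^{-2}\cL_\infty v$ satisfies
\eqref{eq:LS} with $F=0$, up to an error $O(|\kappa|^6)$ in $\|\cdot\|_2$. The constraint holds up to
an exponentially small error because $v$ is even. Hence
$\cG_\infty h_\infty=v+O(|\kappa|^6w)$.

\emph{The coefficients.} For $j=1,3,5,7,9$ we have
$\frac1\pi\int S^j=1,\frac12,\frac38,\frac5{16},\frac{35}{128}$. Thus
\[
\frac1\pi\int v_1=-\frac1{12}-\frac{71d}{48},
\]
and adding $d+d^2/2$ from $M$ gives the value of $b$ in \eqref{eq:const}. Next, $H(1-2S^2)=1$, so
$\int v_2=\int(1-2S^2)Hv_2$. Since $(S^3)''=9S^3-12S^5$,
\[
\frac1\pi\int(1-2S^2)S^2(S^3)''=\frac1\pi\int(9S^5-30S^7+24S^9)=\frac9{16}.
\]
It follows that
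\[
b_2=P(d)+\frac{27d^2}{1024(9+16d)},\qquad P\in\mathcal P .
\]

\emph{No common zero.} Suppose that $b=b_2=0$ for some $d$. The polynomial $24d^2-23d-4$ is
irreducible over $\mathbb Q$, because $913$ is not a square, and its leading coefficient is a unit of
$\Z[1/30]$. So it divides $(9+16d)P(d)+27d^2/1024$ in $\mathcal P$. Evaluate both polynomials at
$d=-2$. The first equals $138=6\cdot23$, and the second equals $-23P(-2)+27/256$. Hence $23$ divides
$27/256$ in $\Z[1/30]$, which is false.
\end{proof}

\end{document}
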